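\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
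\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Condensation and fragmentation for trapped Coulomb bosons]
{Bose--Einstein condensation and fragmentation for trapped bosons with repulsive Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the canonical Gibbs state of $N$ trapped bosons with repulsive Coulomb interaction, at fixed
temperature and with Planck's constant of order $N^{-1/3}$. We prove that it has a Bose--Einstein
condensate in the sense of Penrose and Onsager if and only if the temperature is below the critical
temperature of the measure-valued free energy of Bae and Seok. When the condensed region of that
model is connected, the rescaled one-particle density matrix converges in operator norm to the
rank-one operator built from the square root of the condensed density. When the region consists of
separated pieces, the condensate is fragmented, with one macroscopic eigenvalue for each piece. No
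smallness of the coupling or of the temperature is assumed. The effective one-particle Hamiltonian
has no usable spectral gap, and coherence is obtained by reconnecting Brownian paths along random
chains. We also derive the measure-valued model from the $N$-body problem, with an error
$O(N^{-1/2})$ for the free energy per particle in the condensed phase.
\end{abstract}

\maketitle

\section*{Introduction}

For interacting bosons, condensation is a spectral property. Following Penrose and Onsager
\cite{PO}, an $N$-particle state is called condensed if its one-particle density matrix has an
eigenvalue of order $N$. If there are several such eigenvalues, the condensate is called fragmented
\cite{MHUB}. Semiclassical theories use a weaker notion, namely concentration of the phase-space
distribution at zero momentum. Concentration says that many particles are slow. It does not say that
they share a wave function.

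This paper compares the two notions for the trapped Coulomb gas
\[
 H_N=\sum_{i=1}^N\Big(-\frac{\hbar^2}2\Delta_{x_i}+\Phi(x_i)\Big)
 +\frac MN\sum_{i<j}\frac1{|x_i-x_j|},\qquad (2\pi\hbar)^3N=M,
\]
at fixed mass $M$ and temperature $T$. In this scaling the kinetic, external, Coulomb and entropic
terms are all of order $N$. The corresponding semiclassical model was analyzed by Bae and Seok
\cite{BS}. They minimize a free energy over measures on phase space and find a sharp critical
temperature $T_\sharp(M)$, below which the minimizer has a singular part. For smooth traps the
singular part has a spatial density $\rho_c$, carried by the contact set of an obstacle problem. They
interpret it as a condensate within their model, and leave aside the derivation of the model from
quantum mechanics. We ask whether the Gibbs state of $H_N$ really condenses below $T_\sharp(M)$, and
into which wave function.

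We first recall what is known. Leading-order thermodynamics of Coulomb systems in Thomas--Fermi
limits goes back to Narnhofer and Thirring \cite{NT} and to Baumgartner, Narnhofer and Thirring
\cite{BNT}. Condensation at temperatures comparable to the critical one was proved for trapped dilute
gases in the Gross--Pitaevskii limit by Deuchert, Seiringer and Yngvason \cite{DSY}. The mean-field
gas on a torus is described in detail by Deuchert, Nam and Napi\'orkowski \cite{DNN}. For ground
states in a Thomas--Fermi regime with short-range forces, see Dimonte and Giacomelli \cite{DG}.

The closest result is due to Deuchert and Seiringer \cite{DS}. They work in the present scaling, with
a harmonic trap and a bounded, twice differentiable interaction whose Hessian is dominated by the
trap, and they prove that quantum and semiclassical condensation are equivalent. Their hypothesis
keeps the effective potential strictly convex. The condensate then shrinks to a point and is
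protected by a spectral gap of order $\hbar$, so it suffices to know the free energy up to
$o(N^{2/3})$.

For Coulomb repulsion this mechanism is absent. The effective potential is constant on an open set,
and the gap is of order $\hbar^2$. Multiplying each particle by $e^{ik\cdot x}$ costs only
$N\hbar^2|k|^2/2$, and an average over a slowly growing set of vectors $k$ destroys every macroscopic
eigenvalue. An argument based on the gap would therefore need the free energy up to $o(N^{1/3})$,
whereas Bogoliubov theory predicts a correction of order $N^{1/2}$.

Our main result, Theorem~\ref{thm-main}, shows that the semiclassical condensate is nevertheless a
true one. The Gibbs state is condensed precisely for $T<T_\sharp(M)$. If the region occupied by
$\rho_c$ is connected, then the one-particle density matrix $\gamma_N$ satisfies
\[
 \frac MN\,\gamma_N\longrightarrow|\sqrt{\rho_c}\rangle\langle\sqrt{\rho_c}|
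 \qquad\text{in operator norm.}
\]
This covers the ball-shaped and shell-shaped condensates found in \cite{BS}. In general the gas is
fully coherent on each component of the region, and incoherent between different components of the
contact set. The topology of the obstacle problem thus determines the number of condensates. Any
finite number can occur, and fragmentation can occur even in a radial single-well trap.

The proof has two parts. The first is a free-energy estimate with error $O(N^{1/2})$, which also
gives the derivation of the model (Theorem~\ref{thm-sc}). It shows that the Feynman--Kac paths are
regular on the healing scale $\hbar^{1/2}$, outside a set small enough to be missed by a typical
line segment. The second part turns this local information into long-range order. We cut
one piece of path at each point of a chain joining $x$ to $y$, and reconnect each piece to the
preceding one. This opens a path with ends near $x$ and $y$. A second-moment estimate, averaged over
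chains, then bounds $\gamma_N(x,y)$ from below.

The idea of shifting particles along a random route and estimating the second moment of the averaged
likelihood is taken from the recent OpenAI preprints \cite{OAI1,OAI2}. They obtain a positive
condensate fraction for dilute hard spheres in the thermodynamic limit, in the ground state and at
sufficiently low temperature, without locating the transition. Earlier forms of the averaging are due
to Benjamini, Pemantle and Peres \cite{BPP}, Peres and Sly \cite{PS}, Abbe et al.\ \cite{AMMSS}, and
Garban and Spencer \cite{GS}. We use no theorem from these papers. To reach the critical temperature
and the exact condensate we need two further ingredients. Our pieces of path are about $N^{1/3}$
periods long, so that they belong to the condensate and not to the thermal cloud. Also, we compare
two open paths of opposite orientation, in such a way that no constant is lost at their ends.

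The model and the results are stated in Section~1. Section~2 contains the free-energy estimate and
the semiclassical limit, and Section~3 the local estimates for paths. Coherence inside a component is
proved in Section~4. Section~5 treats different components and completes the proof. The appendix gives
examples.

\section{Setting and main results}

We describe the quantum model, recall the facts about the semiclassical minimizer that we need, and
then state the results.

\subsection{The quantum Gibbs state}
As in \cite{BS}, we assume that $\Phi(x)\to\infty$ as $|x|\to\infty$ and that
$e^{-\sqrt{\Phi_+}/2}\in L^1(\R^3)$. Throughout the paper we also assume
\begin{equation}\label{eq-trap}
 \Phi\in C^2(\R^3),\qquad \Delta\Phi\in BV_{\rm loc}(\R^3),\qquad
 |\nabla\Phi|+|D^2\Phi|\le C(1+\Phi_+).
\end{equation}
Fix $M,T>0$, and set $\beta=1/T$ and $\kappa=M/N=(2\pi\hbar)^3$. With $\hbar$ and $\kappa$
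determined by $N$ in this way, define for every $k$
\[
 H_k=\sum_{i=1}^k\Big(-\frac{\hbar^2}2\Delta_{x_i}+\Phi(x_i)\Big)+\kappa\sum_{i<j}\frac1{|x_i-x_j|}
 \quad\text{on }L^2_{\rm sym}(\R^{3k}),\qquad Z_k=\Tr e^{-\beta H_k}.
\]
Let $\gamma_N$ be the one-particle density matrix of $Z_N^{-1}e^{-\beta H_N}$, normalized by
$\Tr\gamma_N=N$. Its Husimi function is
\[
 f_N(x,p)=\langle\varphi_{x,p},\gamma_N\varphi_{x,p}\rangle,\qquad
 \varphi_{x,p}(y)=(\pi\hbar)^{-3/4}e^{-|y-x|^2/(2\hbar)+ip\cdot y/\hbar},
\]
and satisfies $\iint f_N\,dxdp=M$.

\subsection{The semiclassical minimizer}
Write $h(s)=(1+s)\log(1+s)-s\log s$ and $\cD(\rho)=\iint|x-y|^{-1}d\rho(x)d\rho(y)$. For a
nonnegative measure $F$ on $\R^6$, with spatial marginal $\rho_F$ and Lebesgue density $F^a$, the
free energy of \cite{BS} is
\[
 \mathcal F_T(F)=\iint\Big(\frac{|p|^2}2+\Phi\Big)dF+\frac12\cD(\rho_F)-T\iint h(F^a)\,dxdp .
\]
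Let $\mathcal F_{\min}$ be its infimum at mass $M$. With $c_l=(2\pi T/l)^{3/2}$, the thermal density
and the pressure are
\[
 R_T(s)=\sum_{l\ge1}c_le^{-l\beta s},\qquad P_T(s)=T\sum_{l\ge1}\frac{c_l}le^{-l\beta s},\qquad s\ge0.
\]

\begin{prop}[{\cite[Proposition 1.4, Theorems 1.5 and 1.8]{BS}}]\label{prop-BS}
There is a unique minimizer $F_0$. Let $\rho_0$ be its spatial marginal and $V_0=|x|^{-1}*\rho_0$.
For some $\mu\in\R$ the function $u=\Phi+V_0-\mu$ is nonnegative and locally $C^{1,1}$, and
\[
 F_0=f_0\,dxdp+\rho_c\,dx\otimes\delta_{p=0},\qquad f_0=\frac1{e^{\beta(|p|^2/2+u)}-1},\qquad
 \rho_c=\Big(\frac{\Delta\Phi}{4\pi}-R_T(0)\Big)\one_\Omega,
\]
where
\[
 \cC=\{u=0\},\qquad \Omega=\operatorname{int}\cC\cap\{\Delta\Phi>4\pi R_T(0)\}.
\]
There is $T_\sharp(M)\in(0,\infty)$ such that $\Omega\ne\varnothing$ if and only if $T<T_\sharp(M)$.
\end{prop}

In \cite{BS} the formula for $\rho_c$ is stated with $\one_\cC$. The proof of Theorem 1.5(iii) there
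shows that $\partial\cC\cap\{\Delta\Phi>4\pi R_T(0)\}$ is a null set, which gives the form above. In
the normal phase the regularity of $u$ follows from Schauder estimates, because $R_T$ is H\"older
continuous. Note that $\cC$ is compact and that $\rho_0=R_T(u)+\rho_c$. Inserting $F_0$ into
$\mathcal F_T$ gives
\begin{equation}\label{eq-Fmin}
 \mathcal F_{\min}=\mu M-\tfrac12\cD(\rho_0)-\cP,\qquad \cP:=\int P_T(u)\,dx .
\end{equation}

\subsection{Derivation of the measure-valued model}
Our first result identifies $\mathcal F_T$ as the limit of the $N$-body problem.

\begin{theorem}\label{thm-sc}
As $N\to\infty$, the measures $f_N\,dxdp$ converge narrowly to $F_0$, and
\[
 \big|-\kappa T\log Z_N-\mathcal F_{\min}\big|\le
 \begin{cases}CN^{-1/2},&T<T_\sharp(M),\\ CN^{-1/3},&T\ge T_\sharp(M).\end{cases}
\]
\end{theorem}

\subsection{Condensation, fragmentation and the critical temperature}
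Let $\Omega_\alpha$ be the connected components of the open set $\Omega$, and put
\[
 \psi_\alpha=\sqrt{\rho_c}\,\one_{\Omega_\alpha},\qquad M_\alpha=\|\psi_\alpha\|_2^2 .
\]

\begin{theorem}\label{thm-main}
The sequence $\kappa\gamma_N$ is relatively compact in operator norm. Each of its limit points has
the form
\[
 \sum_{\alpha,\alpha'}c_{\alpha\alpha'}|\psi_\alpha\rangle\langle\psi_{\alpha'}|,
\]
where the matrix $(c_{\alpha\alpha'})$ is positive semidefinite, has entries in $[0,1]$, and
satisfies:
\begin{enumerate}[\rm(i)]
\item $c_{\alpha\alpha}=1$ for every $\alpha$;
\item $c_{\alpha\alpha'}=0$ if $\Omega_\alpha$ and $\Omega_{\alpha'}$ lie in different connected
components of $\cC$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-main}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item \emph{Sharp transition.} If $T\ge T_\sharp(M)$, then $\|\gamma_N\|/N\to0$. If $T<T_\sharp(M)$,
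then
\[
 \liminf_{N\to\infty}\frac{\|\gamma_N\|}N\ge\max_\alpha\frac{M_\alpha}M>0 .
\]
\item \emph{Simple condensation.} If $\Omega$ is connected, then
$\kappa\gamma_N\to|\sqrt{\rho_c}\rangle\langle\sqrt{\rho_c}|$ in operator norm. The largest
eigenvalue of $\gamma_N/N$ tends to $M^{-1}\int\rho_c$, and the second one tends to zero.
\item \emph{Fragmentation.} If no component of $\cC$ contains two components of $\Omega$, then
$\kappa\gamma_N\to\sum_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$ in operator norm. The nonzero
limiting eigenvalues of $\gamma_N/N$ are the numbers $M_\alpha/M$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not determine $c_{\alpha\alpha'}$ when two components of $\Omega$ are joined inside $\cC$, for
example when they touch at a point. Part {\rm(a)} is not affected by this and needs no geometric
hypothesis.
\end{remark}

Below, $C$ and $c$ denote positive constants that may depend on $\Phi$, $M$ and $T$ but not on $N$,
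and $N$ is large. We write $\hh=-\frac{\hbar^2}2\Delta+u$.

\section{Free-energy asymptotics and the semiclassical limit}

The aim of this section is to compare the Gibbs state with the ideal gas in the potential $u$. In
the condensed phase we need an error of the precise order $\hbar^{-3/2}$, since Section~3 does not
tolerate the loss of a logarithm.

\subsection{Regularity of the minimizer}
\begin{lemma}\label{lem-reg}
One has $|\nabla u|+|D^2u|\le C(1+u)$ almost everywhere, $|\nabla u|^2\le Cu$ on $\{u\le1\}$, and
$\rho_c\in BV(\R^3)\cap L^\infty(\R^3)$.
\end{lemma}

\begin{proof}
Since $\rho_0\in L^1\cap L^\infty$, the functions $V_0$ and $\nabla V_0$ are bounded. Since $u$ is
nonnegative and locally $C^{1,1}$, we have $|\nabla u|^2\le Cu$ on compact sets. Together with
$|R_T'(s)|\le Cs^{-1/2}e^{-\beta s/2}$ and \eqref{eq-trap}, this shows that $R_T(u)$ is globally
Lipschitz. By Schauder estimates $D^2V_0$ is bounded outside a compact set, and the first two claims
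follow.

For the last claim we use the $L^1$ contraction argument of \cite{BrS}. Write
$[g]_y=g(\cdot+y)-g$, so that $\Delta[u]_y=[\Delta\Phi]_y-4\pi[\rho_0]_y$. Where $[u]_y>0$ we have
\[
 \rho_0(x+y)=R_T(u(x+y))\le R_T(u(x))\le\rho_0(x),
\]
and the opposite inequality holds where $[u]_y<0$. Moreover $\Delta[u]_y=0$ a.e.\ on $\{[u]_y=0\}$.
Kato's inequality therefore gives
\[
 4\pi|[\rho_0]_y|\le\Delta|[u]_y|+|[\Delta\Phi]_y|
\]
in distributions. Testing with a cutoff function gives $\|[\rho_0]_y\|_{L^1(B)}\le C_B|y|$ for every
ball $B$ and $|y|\le1$. Hence $\rho_0\in BV_{\rm loc}$, and the compactly supported function
$\rho_c=\rho_0-R_T(u)$ is in $BV$.
\end{proof}

\subsection{Path measures and the lower bound}
We use the Feynman--Kac representation; see \cite{Gin}. Let
\[
 G_t(a,b)=(2\pi\hbar^2t)^{-3/2}e^{-|a-b|^2/(2\hbar^2t)},
\]
and let $W^t_{a,b}$ be the Brownian bridge measure of total mass $G_t(a,b)$. A \emph{strand} is a
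continuous path $[0,\beta]\to\R^3$. The action of a family $\omega=(\omega_i)$ of strands is
\[
 \cU(\omega)=\int_0^\beta\Big(\sum_i\Phi(\omega_i(t))
 +\kappa\sum_{i<j}\frac1{|\omega_i(t)-\omega_j(t)|}\Big)dt .
\]
For two families $\omega$ and $\zeta$, let $\cU(\omega|\zeta)$ be the sum of those terms of
$\cU(\omega\cup\zeta)$ which involve $\omega$. A path of duration $l\beta$ is regarded as a family
of $l$ strands. The probability measure
\[
 \PP_k(d\omega)=\frac{e^{-\cU(\omega)}}{k!\,Z_k}\sum_{\pi\in S_k}\int_{\R^{3k}}dx
 \prod_{i=1}^kW^\beta_{x_i,x_{\pi(i)}}(d\omega_i)
\]
describes configurations of closed loops. We write $\EE_k$ for its expectation. At each time the
positions have the law given by the Gibbs state, and $\PP_k$ is invariant under time reversal.
Configurations with one open path are described by
\[
 \QQ(d\omega)=\frac{e^{-\cU(\omega)}}{N!\,Z_N}\sum_{\pi\in S_N}\sum_{i_*=1}^N\int dx\,d\mathfrak b\;
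 W^\beta_{x_{i_*},\mathfrak b}(d\omega_{i_*})\prod_{i\ne i_*}W^\beta_{x_i,x_{\pi(i)}}(d\omega_i).
\]
The open path runs from its \emph{tail} $\mathfrak a=x_{\pi(i_*)}$ to its \emph{head} $\mathfrak b$.
The kernel of $\gamma_N$ is symmetric and nonnegative, and
\begin{equation}\label{eq-gamma}
 \langle f,\gamma_Ng\rangle=\int f(\mathfrak a)g(\mathfrak b)\,d\QQ\qquad(f,g\ge0).
\end{equation}

Let $\PP^0$ be the grand-canonical path measure of the ideal gas with Hamiltonian $\hh$ and chemical
potential zero. Its loops form a Poisson process with intensity
$\sum_ll^{-1}\int dx\,W^{l\beta}_{x,x}\,e^{-\int u}$. By the Golden--Thompson inequality its
partition function $\Xi$ satisfies
\begin{equation}\label{eq-ideal}
 \kappa T\log\Xi\le\cP,\qquad\text{and hence}\qquad
 \kappa\big(\Tr\hh\gamma-T\Tr h(\gamma)\big)\ge-\cP\quad\text{for all }\gamma\ge0 .
\end{equation}

For points $x_1,\dots,x_k$ put $w=\kappa\sum_i\max(|\cdot-x_i|,\hbar)^{-1}-V_0$. The sum is the
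potential of the measure $\bar\rho$ obtained by spreading a charge $\kappa$ over the sphere of radius
$\hbar$ about each $x_i$. For a family of strands, let $w_t$ be this function at time $t$, and set
$\cW=\int_0^\beta\|\nabla w_t\|_2^2\,dt$. Finally define
\[
 \Lambda_k=-T\log Z_k-\mu k+\kappa^{-1}\big(\tfrac12\cD(\rho_0)+\cP\big).
\]
By \eqref{eq-Fmin}, $\kappa\Lambda_N=-\kappa T\log Z_N-\mathcal F_{\min}$.

\begin{lemma}\label{lem-lower}
For all $k$ and all $x_1,\dots,x_k$,
\begin{equation}\label{eq-onsager}
 \sum_i\Phi(x_i)+\kappa\sum_{i<j}\frac1{|x_i-x_j|}\ge
 \sum_iu(x_i)+\mu k-\frac{\cD(\rho_0)}{2\kappa}+\frac{\|\nabla w\|_2^2}{8\pi\kappa}-C\hbar^2k .
\end{equation}
Consequently,
\begin{equation}\label{eq-dom}
 \PP_k\le\exp\Big(\beta\Lambda_k+C\hbar^2k-\frac{\cW}{8\pi\kappa}\Big)\PP^0,\qquad
 0\le\frac{\EE_k\cW}{8\pi\kappa}\le\beta\Lambda_k+C\hbar^2k .
\end{equation}
\end{lemma}

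\begin{proof}
We follow Onsager \cite{On}. By Newton's theorem the pair energy is at least
$\cD(\bar\rho)/(2\kappa)-\kappa k/(2\hbar)$. We have
\[
 \cD(\bar\rho)=\frac1{4\pi}\|\nabla w\|_2^2+2\int V_0\,d\bar\rho-\cD(\rho_0).
\]
Since $\rho_0$ is bounded, the mean of $V_0$ over a sphere of radius $\hbar$ is at least its value
at the center minus $C\hbar^2$. This proves \eqref{eq-onsager}. Integrating in time and using
\eqref{eq-ideal} gives the first bound in \eqref{eq-dom}. The second follows from it by Jensen's
inequality.
\end{proof}

\subsection{The trial state}
\begin{lemma}\label{lem-trial}
There are a constant $C_2$ and an integer $k_0\in[N-C_2\hbar^{-2},N-\hbar^{-2}]$ such that
$\Lambda_{k_0}\le C\hbar^{-3/2}$ if $T<T_\sharp(M)$, and $\Lambda_{k_0}\le C\hbar^{-2}$ otherwise.
\end{lemma}

\begin{proof}
We give the thermal cloud a gap $\hbar$ near the contact set, and put the displaced particles into
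the condensate.

\emph{Step 1: the thermal cloud.} Let $U=u+\hbar e^{-u/\hbar}$, so that $U\ge\max(u,\hbar)$. By
Lemma~\ref{lem-reg}, $|\nabla U|+|D^2U|\le C(1+U)$. Thus, for $g=u$ and for $g=U$,
\begin{equation}\label{eq-taylor}
 |g(x+y)-g(x)-\nabla g(x)\cdot y|\le C|y|^2e^{C|y|}(1+g(x)).
\end{equation}
Put $\hh_U=-\frac{\hbar^2}2\Delta+U$, $\gamma^\flat=(e^{\beta\hh_U}-1)^{-1}$ and
$\rho^\flat(x)=\kappa\gamma^\flat(x,x)$. Let $g_l$ be the law of the displacement of a Brownian loop
of duration $l\beta$ at a uniformly chosen time. It is a mixture of centered Gaussians of variance
at most $C\hbar^2l$. Jensen's inequality, applied to the loop average for the lower bound and to the
time average for the upper bound, gives
\begin{equation}\label{eq-heat}
 c_le^{-l\beta U}(1-\epsilon_l)\le\kappa e^{-l\beta\hh_U}(x,x)\le c_l\,e^{-l\beta U}*g_l,\qquad
 \epsilon_l:=C\hbar^2l^2e^{C\hbar^2l}(1+U).
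\end{equation}
Summing over $l$, we obtain $R_T(U)-\mathsf e\le\rho^\flat\le\rho^\sharp$, where
\[
 \rho^\sharp=\sum_lc_l\,e^{-l\beta U}*g_l,\qquad \mathsf e=\sum_lc_le^{-l\beta U}\epsilon_l .
\]
We use the elementary bounds
\[
 \int U^a(1+U)e^{-l\beta U}dx\le Cl^{-a}e^{-l\beta\hbar/2}\quad(a=0,1),\qquad
 \sum_ll^{b-1}e^{-cl\hbar}\le C\hbar^{-b}\quad(b>0).
\]
They give $\int\mathsf e\le C\hbar^{1/2}$ and $\int u\,\mathsf e\le C\hbar^{3/2}$. We also have
$\int(\rho^\sharp-R_T(U))=0$. By \eqref{eq-taylor}, and by
$|1-\widehat g_l(\xi)|\le C\hbar\sqrt l\,|\xi|$,
\[
 \int u\,(\rho^\sharp-R_T(U))\le C\hbar^{3/2},\qquad
 \cD(\rho^\sharp-R_T(U))^{1/2}\le C\hbar\sum_ll^{-1}e^{-cl\hbar}\le C\hbar|\log\hbar| .
\]
Since $R_T$ is $\frac12$-H\"older, $0\le R_T(u)-R_T(U)\le C\hbar^{1/2}e^{-u/(2\hbar)}$. Hence
$\delta:=(\rho^\sharp-\rho^\flat)+(R_T(u)-R_T(U))$ satisfies
\begin{equation}\label{eq-delta}
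 0\le\delta\le C,\qquad\int\delta\le C\hbar^{1/2},\qquad\int u\,\delta\le C\hbar^{3/2},\qquad
 \rho^\flat+\rho_c+\delta=\rho_0+\rho^\sharp-R_T(U).
\end{equation}
Finally, by \eqref{eq-heat} and $P_T(u)-P_T(U)\le(U-u)R_T(u)$,
\begin{align}
 \kappa\big(\Tr\hh\gamma^\flat-T\Tr h(\gamma^\flat)\big)
 &=-\kappa T\sum_ll^{-1}\Tr e^{-l\beta\hh_U}-\int(U-u)\rho^\flat\notag\\
 &\le-\cP+C\hbar^{3/2}+\int(U-u)\big(R_T(u)-R_T(U)+\mathsf e\big)\le-\cP+C\hbar^{3/2}.\label{eq-cloud}
\end{align}

\emph{Step 2: the condensate.} Let $\phi(y)=(8\pi\hbar^{3/2})^{-1}e^{-|y|/\sqrt\hbar}$,
$g=\rho_c+\delta$ and $\rho_1=g*\phi$. By Lemma~\ref{lem-reg} and \eqref{eq-delta},
\[
 \|\rho_1-g\|_1\le C\hbar^{1/2},\qquad\|\nabla\rho_1\|_1\le C,\qquad
 |\nabla\rho_1|\le\hbar^{-1/2}\rho_1 .
\]
Thus $\hbar^2\int|\nabla\sqrt{\rho_1}|^2\le C\hbar^{3/2}$. Since
$0\le1-\widehat\phi(\xi)\le2\hbar|\xi|^2$,
\[
 \cD(\rho_1-g)\le C\hbar\int g\,(g-\rho_1)\le C\hbar^{3/2}.
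\]
Because $u\rho_c=0$ and $\nabla u=0$ on $\cC$, \eqref{eq-taylor} gives
\[
 \int u(x+y)\rho_c(x)\,dx=\int_\cC u(x+y)\big(\rho_c(x)-\rho_c(x+y)\big)dx\le C|y|^3e^{C|y|}.
\]
Also $u*\phi\le u+C\hbar(1+u)$. With \eqref{eq-delta} this shows that
$\int u\rho_1\le C\hbar^{3/2}$.

\emph{Step 3: a state on Fock space.} Let $C_1$ be a large constant and
$\psi=((1-C_1\hbar)\rho_1/\kappa)^{1/2}$. Put $\gamma=\gamma^\flat$ if $T<T_\sharp(M)$, and
$\gamma=(1-C_1\hbar)\gamma^\flat$ otherwise. Let $\Gamma$ be the gauge-invariant quasi-free state
with density matrix $\gamma$, displaced by the Weyl operator of $\psi$. Its entropy is
$\Tr h(\gamma)$. Put $\rho=\kappa(\gamma(x,x)+\psi^2)$. By Wick's rule its interaction energy is
\[
 \frac{\cD(\rho)}{2\kappa}+\frac\kappa2\iint\frac{\gamma(x,y)^2+2\psi(x)\psi(y)\gamma(x,y)}{|x-y|}\,dxdy .
\]
We have $0\le\gamma(x,y)\le\sum_le^{-l\beta\hbar}G_{l\beta}(x,y)$ and
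$\gamma(x,y)^2\le\gamma(x,x)\gamma(y,y)$. By Schur's test the double integral contributes at most
\[
 C\kappa N\sum_l\frac{e^{-l\beta\hbar}}{\hbar\sqrt l}\le C\hbar^{-3/2}.
\]
Steps 1 and 2 give $\cD(\rho-\rho_0)\le C\hbar^{3/2}$ and
$\langle\psi,\hh\psi\rangle\le C\hbar^{-3/2}$.

Let $p_k$ be the distribution of the particle number in $\Gamma$. Its mean is at most $N$, so its
Shannon entropy is at most $C\log N$. We apply the Gibbs variational principle in each sector and
expand $\cD(\rho)$ around $\rho_0$. This yields
\[
 \sum_kp_k\Lambda_k\le\Tr\hh\gamma-T\Tr h(\gamma)+\kappa^{-1}\cP+C\hbar^{-3/2}.
\]
By \eqref{eq-cloud} the right-hand side is at most $C\hbar^{-3/2}$ in the condensed phase. In the
normal phase it is at most $C\hbar^{-2}$, by the concavity of $h$.

The variance of the particle number is at most $N(1+2\|\gamma\|)\le C\hbar^{-4}$, uniformly in $C_1$.
Since $\int(\rho^\flat+\rho_1)=M$, the mean falls short of $N$ by an amount between
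$cC_1\hbar^{-2}$ and $CC_1\hbar^{-2}$. For $C_1$ large and a suitable $C_2$, Chebyshev's inequality
shows that $[N-C_2\hbar^{-2},N-\hbar^{-2}]$ has probability at least $1/2$. Since
$\Lambda_k+C\hbar^2k\ge0$ for all $k$ by \eqref{eq-dom}, this interval contains a suitable $k_0$.
\end{proof}

\subsection{Adjusting the particle number}
\begin{prop}\label{prop-apriori}
One has $-C\hbar^{-1}\le\Lambda_N\le C\hbar^{-2}$. If $T<T_\sharp(M)$, then
\begin{equation}\label{eq-apriori}
 \Lambda_N\le C\hbar^{-3/2},\qquad \EE_N\cW\le C\hbar^{3/2},\qquad \PP_N\le e^{C\hbar^{-3/2}}\PP^0,
\end{equation}
and, for $0\le l\le\hbar^{-2}$,
\begin{equation}\label{eq-ratio}
 Z_{N-l}/Z_N\le N^C\exp\big(l\beta(\mu+C\hbar^{3/4})\big).
\end{equation}
\end{prop}

\begin{proof}
Let $k+l\le N$ and $1\le l\le C_2\hbar^{-2}$. Keeping only the permutations in which a given label
lies in a cycle of length $l$, we get
\[
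 \frac{Z_{k+l}}{Z_k}\ge\frac1N\,\EE_k\int dx\int W^{l\beta}_{x,x}(de)\,e^{-\cU(e|\omega)} .
\]
Fix a closed ball of center $x_0$ and radius $2\varrho$, contained in $\Omega$ if
$\Omega\neq\varnothing$. We restrict to loops with $x\in B(x_0,\varrho)$ that stay within $\varrho$
of $x$. They have mass at least $c(\hbar^2l)^{-3/2}$. Under the normalized measure each position
$e(t)$ has a bounded density supported in the ball, and the mean interaction among the strands of $e$
is at most $C\kappa l^{3/2}/\hbar\le C\hbar l$.

For $l=1$ the mean of $\cU(e|\omega)$ is bounded, so Jensen's inequality gives
$\Lambda_{k+1}\le\Lambda_k+C$. With Lemmas~\ref{lem-lower} and~\ref{lem-trial} this proves the first
claim.

In the condensed phase $\Phi+V_0=\mu$ on the ball. The potential generated by $\omega$ at time $t$
differs from $V_0+w_t$ by at most $C\hbar^2$ in $L^1$, and $\|w_t\|_6\le C\|\nabla w_t\|_2$. Jensen's
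inequality now gives
\begin{equation}\label{eq-insert}
 \Lambda_{k+l}\le\Lambda_k+Cl\big(\hbar+(\EE_k\cW)^{1/2}\big)+C\log N .
\end{equation}
By \eqref{eq-dom}, $\EE_{k_0}\cW\le C\hbar^{3/2}$. Taking $k=k_0$ in \eqref{eq-insert}, we obtain
$\Lambda_k\le C\hbar^{-3/2}$, and hence $\EE_k\cW\le C\hbar^{3/2}$, for all $k\in[k_0,N]$. This proves
\eqref{eq-apriori}. Taking $k=N-l$ in \eqref{eq-insert} proves \eqref{eq-ratio}.
\end{proof}

\subsection{Convergence in phase space}
\begin{proof}[Proof of Theorem~\ref{thm-sc}]
The free-energy bounds are contained in Proposition~\ref{prop-apriori}. The entropy of a bosonic
state is at most that of the quasi-free state with the same one-particle density matrix. Hence
\eqref{eq-onsager} gives
\begin{equation}\label{eq-onebody}
 \kappa\big(\Tr\hh\gamma_N-T\Tr h(\gamma_N)\big)\le-\cP+C\hbar .
\end{equation}
Comparing with \eqref{eq-ideal} at temperature $2T$, we get $\kappa\Tr\hh\gamma_N\le C$. By
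\eqref{eq-taylor} and the Berezin--Lieb inequality,
\[
 \iint\Big(\frac{|p|^2}2+u\Big)f_N\le\kappa\Tr\hh\gamma_N+C\hbar,\qquad
 \kappa\Tr h(\gamma_N)\le\iint h(f_N).
\]
Therefore
\[
 T\iint\big(h(f_0)+h'(f_0)(f_N-f_0)-h(f_N)\big)
 =\iint\Big[\Big(\frac{|p|^2}2+u\Big)f_N-Th(f_N)\Big]+\cP\le C\hbar .
\]
The integrand on the left is nonnegative. On a set where $f_0$ is bounded, it is at least
$c(\sqrt{f_N}-\sqrt{f_0})^2$. So $f_N\to f_0$ in $L^1(\{|p|^2/2+u\ge a\})$ for every $a>0$. The
measures $f_N\,dxdp$ are thus tight, and each limit point is $f_0\,dxdp$ plus a measure on
$\cC\times\{0\}$. Since $\EE_N\cW\to0$ by \eqref{eq-dom}, its spatial marginal is $\rho_0$. It
therefore equals $F_0$.
\end{proof}

\section{Local structure of the Gibbs paths}

In this section and the next, $T<T_\sharp(M)$ and $\cK\subset\Omega$ is a fixed compact set. We fix a
small $\e>0$. Constants $C,c$ may depend on $\cK$ but not on $\e$, constants $C_\e$ may depend on
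$\e$, and $o(1)$ refers to $\hbar\to0$ at fixed $\e$. All balls are closed. We use the scales
\[
 n=\lfloor\e^2/\hbar\rfloor,\qquad\tau=n\beta,\qquad
 r=\hbar\sqrt n\approx\e\hbar^{1/2},\qquad L=\e^{-1}\hbar^{1/2},\qquad s=\e^4\hbar^{1/2}.
\]

A \emph{window} of a configuration is an $n$-tuple of distinct labels such that each of the
corresponding strands ends where the next one starts. It traces a path $e:[0,\tau]\to\R^3$. Two
windows are \emph{disjoint} if they share no label. Almost surely each strand has at most one
successor and one predecessor, so any window meets fewer than $2n$ windows. A window is \emph{tame}
if its path has diameter at most $L$. It is \emph{straight} if $|e(t)-\bar e(t)|\le L$ for all $t$,
where $\bar e$ is the affine path with the same endpoints. Tame windows are straight.

\subsection{The supply of tame windows}
We first show that, apart from a small set, at most the thermal density $R_T(0)$ fails to start a
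tame window. For a cube $Q$, let $\nu(Q)$ be $\kappa$ times the number of strands starting in $Q$, and
let $\nu^{\rm t}(Q)$ be $\kappa$ times the number of tame windows starting in $Q$.

\begin{lemma}\label{lem-LD}
Let $\e$ be small and $\ell\in\{L,s\}$, and consider the cubes of the grid $\ell\mathbb Z^3$ that meet
$\cK$. With $\PP_N$-probability at least $1-e^{-\hbar^{-3/2}}$, those for which
\[
 \nu^{\rm t}(Q)<(1-\e)\nu(Q)-(R_T(0)+\e)|Q|
\]
have total volume at most $\hbar^{1/2}$.
\end{lemma}

\begin{proof}
Let $b_i=1$ if the label $i$ belongs to a loop of fewer than $3n$ strands. Otherwise let $b_i=-\e$ if
the window starting at $i$ is tame, and $b_i=1-\e$ if it is not. A cube as in the statement satisfies
$\kappa\sum_{x_i\in Q}b_i>(R_T(0)+\e)|Q|$.

Fix a union $\mathcal B$ of $\lceil\hbar^{1/2}\ell^{-3}\rceil$ cubes, and put
$\phi_i=b_i\one_{\mathcal B}(x_i)$. For a loop of $l$ strands let $S=n^{-1}\sum_{i=1}^l\phi_i$. Since
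$u\ge0$, the exponential formula for Poisson processes gives
\[
 \log\int e^{n^{-1}\sum_i\phi_i}\,d\PP^0\le\sum_l\frac1l\int dx\int(e^S-1)_+\,dW^{l\beta}_{x,x}.
\]
For $l<3n$ we use $e^S-1\le Se^{l/n}$. By dominated convergence these terms contribute at most
\[
 \frac{|\mathcal B|}{n\kappa}\sum_{l<3n}c_le^{l/n}=\frac{|\mathcal B|}{n\kappa}\big(R_T(0)+o(1)\big).
\]

Let $l\ge3n$, and let $S_i$ be the sum of $\phi_{i'}$ over the indices $i'\in\{1,\dots,l\}$ congruent
to $i$ modulo $n$. Then $S$ is the average of $S_1,\dots,S_n$, so by convexity
\[
 (e^S-1)_+\le\frac1n\sum_{i=1}^n(e^{S_i}-1)_+\le\frac1n\sum_{i=1}^l\one_{\mathcal B}(x_i)\,e^{S_i}.
\]
In the $i$-th term we root the loop at $x_i$. After deleting at most three terms from $S_i$, each at
most $1$, the remaining terms belong to disjoint windows that avoid the last $n$ strands. A Brownian
path of duration $\tau$ fails to be tame with probability at most $Ce^{-c/\e^4}$. For small $\e$ the
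conditional expectation of each factor $e^{4\phi_{i'}}$ is therefore at most $1$. We bound the heat
kernel of the last $n$ strands by $Cr^{-3}$, and obtain from the Markov property
\[
 \int e^{4S_i}\,dW^{l\beta}_{x,x}\le Cr^{-3}.
\]
The mass of $W^{l\beta}_{x,x}$ is $Cr^{-3}(l/n)^{-3/2}$, so H\"older's inequality gives
$\int e^{S_i}dW^{l\beta}_{x,x}\le Cr^{-3}(l/n)^{-9/8}$. The long loops thus contribute at most
\[
 C|\mathcal B|\,r^{-3}\,\frac1n\sum_{l\ge3n}(l/n)^{-9/8}\le C|\mathcal B|\,r^{-3}
 =o(1)\,\frac{|\mathcal B|}{n\kappa}.
\]

By Markov's inequality,
\[
 \PP^0\Big(\kappa\sum_i\phi_i>(R_T(0)+\e)|\mathcal B|\Big)\le
 \exp\Big(-\frac{\e|\mathcal B|}{2n\kappa}\Big)\le\exp\big(-c\,\e^{-1}\hbar^{-3/2}\big).
\]
There are at most $\exp(C_\e\hbar^{-1}|\log\hbar|)$ choices of $\mathcal B$. For small $\e$ the claim
follows from the last bound in \eqref{eq-apriori}.
\end{proof}

Let $Q(z)$ be the cube of the grid $s\mathbb Z^3$ that contains $z$.

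\begin{lemma}\label{lem-supply}
There are constants $c_0,C_0>0$ with the following property. Put $K=c_0L^3/\kappa$ and
$K(z)=(1-C_0\e)\rho_c(z)s^3/\kappa$. Let $\mathcal B_1$ be the set of $z\in\cK$ such that fewer than
$2K$ tame windows start in $B(z,2L)$. Let $\mathcal B_2$ be the set of $z\in\cK$ such that fewer than
$K(z)$ tame windows start in $Q(z)$, or fewer than $K(z)$ end there. Then, for small $\e$,
\[
 \EE_N|\mathcal B_1|\le C\hbar^{1/2},\qquad\EE_N|\mathcal B_2|=o(1).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a grid cube of side $\ell\in\{L,s\}$, and let $\eta>0$. Choose $0\le\phi\le1$, supported
in $Q$ at distance greater than $\hbar$ from $\partial Q$, with $\int\phi\ge(1-\eta)\ell^3$ and
$\|\nabla\phi\|_2^2\le C_\eta\ell$. Then
\[
 \nu(Q)\ge\int\phi\,d\bar\rho=\int\phi\rho_0+\frac1{4\pi}\int\nabla\phi\cdot\nabla w_0
 \ge\int\phi\rho_0-\eta\ell^3,
\]
unless $\|\nabla w_0\|^2_{L^2(Q)}\ge c_\eta\ell^5$. By \eqref{eq-apriori} the exceptional cubes have
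expected total volume at most $C_\eta\hbar^{3/2}\ell^{-2}$.

Near $\cK$ we have $\rho_0=R_T(0)+\rho_c$, with $\rho_c$ continuous and bounded below. If $Q$ is
exceptional neither here nor in Lemma~\ref{lem-LD}, then for $z\in Q\cap\cK$
\[
 \nu^{\rm t}(Q)\ge\big(\rho_c(z)-C(\e+\eta)\big)\ell^3 .
\]
For $\mathcal B_1$ take $\ell=L$ and a small $\eta$ independent of $\e$. For $\mathcal B_2$ take
$\ell=s$ and $\eta=\e$, and use time reversal for the windows that end in $Q(z)$.
\end{proof}

\subsection{Roughness of the potential}
Let $\chi$ be a fixed smooth radial probability density, rescaled to have support in $B(0,r/2)$, and
put $\mathsf k=\max(|\cdot|,\hbar)^{-1}*\chi$. By Newton's theorem,
\[
 0\le\mathsf k(x)\le|x|^{-1},\qquad\mathsf k(x)\le\frac C{r+|x|},\qquad
 \mathsf k(x)=|x|^{-1}\ \text{ for }|x|\ge r .
\]
For a family $\zeta$ of at most $2N$ strands and a point $z$, set
\[
 V_t^\zeta=\kappa\sum_{\omega_i\in\zeta}\mathsf k(\cdot-\omega_i(t)),\qquad
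 \mathsf c_t=\sup_{z'\in B(z,8L)}\kappa\,\#\{\omega_i\in\zeta:|\omega_i(t)-z'|\le r\}.
\]
The \emph{roughness} of $\zeta$ at $z$ is
\[
 X(z,\zeta)=n\int_0^\beta\osc_{B(z,8L)}\big(\Phi+V_t^\zeta\big)\,dt
 +\frac nr\Big(\int_0^\beta\mathsf c_t^2\,dt\Big)^{1/2}.
\]

\begin{lemma}\label{lem-rough}
For small $\e$ there is a constant $A_\e$ such that
\[
 \EE_N|\{z\in\cK:X(z,\omega)>A_\e\}|\le\hbar^{1/2},\qquad
 \EE_N|\{z\in\cK:X(z,\omega)>\e\}|=o(1).
\]
\end{lemma}

\begin{proof}
On $B(z,8L)$ we have $\Phi+V_t^\omega=\mu+(V_0*\chi-V_0)+w_t*\chi$, and $|V_0*\chi-V_0|\le Cr^2$. Put
$y_t=\|\nabla w_t\|_{L^2(B(z,9L))}$. Then $|\nabla(w_t*\chi)|\le Cr^{-3/2}y_t$ on $B(z,8L)$. Testing
$-\Delta w_t=4\pi(\bar\rho-\rho_0)$ with a cutoff at scale $r$ gives
$\mathsf c_t\le Cr^3+Cr^{1/2}y_t$. Since $nr^2\le\e^4$, we obtain
\[
 X(z,\omega)\le C\e^4+C_\e Y(z),\qquad Y(z)^2=\hbar^{-5/2}\int_0^\beta y_t^2\,dt .
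\]
By \eqref{eq-apriori}, $\EE_N\int Y^2dz\le C\hbar^{-5/2}L^3\hbar^{3/2}=C_\e\hbar^{1/2}$. Both claims
follow from Markov's inequality.
\end{proof}

\subsection{One window in a given environment}
Let $\widetilde W_{a,b}$ be the restriction of $W^\tau_{a,b}$ to straight paths. Its mass is
$\alpha_*G_\tau(a,b)$, where $\alpha_*\ge1/2$ does not depend on $a$ or $b$. Put
\[
 Z(a,b|\zeta)=\int e^{-\cU(e|\zeta)}\,\widetilde W_{a,b}(de).
\]

\begin{lemma}\label{lem-window}
For $z\in\cK$ and $\zeta$ as above there is a number $\lambda=\lambda(z,\zeta)$ such that, for all
$a,b\in B(z,7L)$,
\begin{equation}\label{eq-window}
 e^{-C(X(z,\zeta)+\e)}\le\frac{Z(a,b|\zeta)}{\alpha_*G_\tau(a,b)\,e^{-\lambda}}\le1 .
\end{equation}
Under the probability measure $Z(a,b|\zeta)^{-1}e^{-\cU(e|\zeta)}\widetilde W_{a,b}(de)$, the mean
interaction of $e$ with any fixed strand is at most $e^{C(X(z,\zeta)+1)}\kappa n/r$.
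\end{lemma}

\begin{proof}
Let $\lambda=n\int_0^\beta\inf_{B(z,8L)}(\Phi+V_t^\zeta)\,dt$, and extend $V^\zeta_t$ and
$\mathsf c_t$ periodically in $t$. A straight path from $a$ to $b$ stays in $B(z,8L)$. Since
$\mathsf k\le|x|^{-1}$, we have $\cU(e|\zeta)\ge\lambda$. This is the upper bound.

Let $\langle\cdot\rangle$ denote the mean under the normalized measure $\widetilde W_{a,b}$. The law
of $e(t)-\bar e(t)$ is radial, and is at most twice the Gaussian law of variance
$\sigma_t^2=\hbar^2t(\tau-t)/\tau$. By Newton's theorem, for every point $y$,
\begin{equation}\label{eq-newton}
 \big\langle|e(t)-y|^{-1}\big\rangle\le\min\big(|\bar e(t)-y|^{-1},\,C/\sigma_t\big).
\end{equation}
Also $\langle\Phi(e(t))\rangle\le\Phi(\bar e(t))+Cr^2$, and the mean interaction among the strands of
$e$ is at most $C\kappa n^{3/2}/\hbar=o(1)$. Therefore
\[
 \langle\cU(e|\zeta)\rangle\le\int_0^\tau\big(\Phi+V_t^\zeta\big)(\bar e(t))\,dt
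 +C\int_0^\tau\frac{\mathsf c_t}{\sigma_t}\,dt+C\e^4+o(1).
\]
The first integral is at most $\lambda+X$. In the second, the periods other than the first and the
last contribute at most $C\hbar^{-1}\sqrt n\int_0^\beta\mathsf c_t\,dt\le CX$. In the first and last
periods we use $\mathsf c_t\le2M$ within time $\hbar^4$ of the endpoints, and the Cauchy--Schwarz
inequality elsewhere. Their contribution is at most
\[
 C\hbar+C\hbar^{-1}|\log\hbar|^{1/2}\|\mathsf c\|_{L^2(0,\beta)}\le C\hbar+CX .
\]
Jensen's inequality now gives the lower bound in \eqref{eq-window}.

It follows that the probability measure in the statement has density at most $e^{C(X+1)}$ with
respect to the normalized $\widetilde W_{a,b}$. The last claim follows from \eqref{eq-newton} and
$\int_0^\tau\sigma_t^{-1}dt\le Cn/r$.
\end{proof}

\section{Coherence within a component}

This section contains the main estimate.

\begin{prop}\label{prop-coherence}
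Let $\cK=B(x_0,2\varrho)\subset\Omega$, and let $\phi\ge0$ be continuous with support in
$B(x_0,\varrho)$. Then
\[
 \liminf_{N\to\infty}\kappa\langle\phi,\gamma_N\phi\rangle\ge\Big(\int\phi\sqrt{\rho_c}\,dx\Big)^2 .
\]
\end{prop}

We fix a vector $v$ with $0<|v|\le2\varrho$, and consider points $x$ and $y=x+v$ in
$B(x_0,\varrho)$. Constants are uniform in $x$ and $v$. The terms $o(1)$ are uniform in $x$ and in
the parameters $\theta,\theta'$ below, but may depend on $v$.

\subsection{Chains and their interaction}
Choose $v^\perp\perp v$ with $|v^\perp|=|v|$, and let $m=\lceil|v|/L\rceil$. For $\theta\in[0,1]$,
the \emph{chain} $\theta$ consists of the points
\[
 z_j=x+\frac{jv+\theta\min(j,m-j)\,v^\perp}m\in\cK,\qquad0\le j\le m .
\]
It joins $x$ to $y$ with steps of length between $L/2$ and $2L$. Objects attached to a second chain
$\theta'\neq\theta$ carry a prime. We have
\[
 |z_j-z'_{j'}|\ge cL\big(|j-j'|+|\theta-\theta'|\min(j,m-j)\big).
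\]
Since $\kappa n^2m/L\le C\e^6$, summation gives
\begin{equation}\label{eq-sum}
 \sum_{j,j'}\frac{\kappa n^2}{L+|z_j-z'_{j'}|}\le C\e^6\big(1+\big|\log|\theta-\theta'|\big|\big).
\end{equation}
The number $J$ of pairs $(j,j')$ with $|z_j-z'_{j'}|\le20L$ is at most
$C\min(m,|\theta-\theta'|^{-1})$. We put
\[
 d=d(\theta,\theta')=C\e^6\big(1+\big|\log|\theta-\theta'|\big|\big)+C_\e\hbar^{1/2}J,
\]
with sufficiently large constants. The quantity $\hbar^{1/2}J$ is bounded, and tends to zero for
$\theta\ne\theta'$. By dominated convergence, for any fixed $C'$ and small $\e$,
\begin{equation}\label{eq-average}
 \int_0^1\!\!\int_0^1e^{C'd(\theta,\theta')}\,d\theta\,d\theta'\le1+C\e+o(1).
\end{equation}

A closed configuration $\xi$ is \emph{good for $\theta$} if
\begin{enumerate}[\rm(i)]
\item $z_j\notin\mathcal B_1$ and $X(z_j,\xi)\le A_\e$ for all $j$;
\item $x,y\notin\mathcal B_2$ and $X(x,\xi),X(y,\xi)\le\e$.
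\end{enumerate}
For fixed $v$, $\theta$ and $j$, the point $z_j$ is a translate of $x$. Hence
Lemmas~\ref{lem-supply} and~\ref{lem-rough} give
\begin{equation}\label{eq-good}
 \int\PP_N(\xi\text{ is not good for }\theta)\,dx\le C(m+1)\hbar^{1/2}+o(1)\le C\e+o(1).
\end{equation}

Every environment used below is obtained from a good configuration by adding or removing at most
$Cn$ strands in each of the balls $B(z_j,8L)$ and $B(z'_{j'},8L)$. Such a modification changes the
roughness at any point by at most
\[
 C\kappa n^2\Big(\frac1r+\frac{\log m}L\Big)=o(1).
\]
Thus Lemma~\ref{lem-window} always applies with $X\le A_\e+1$ along the chain, and with $X\le2\e$ at
$x$ and $y$.

A \emph{list along $\theta$} is a family $\bS$ of pairs $(a,b)$, with at most one pair for each $j$,
that pair lying in $B(z_j,7L)$. We put
\[
 Z(\bS|\zeta)=\int e^{-\cU(\mathbf e|\zeta)}\prod_{(a,b)\in\bS}\widetilde W_{a,b}(de),
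\]
where $\mathbf e$ is the family of all the integrated paths. We write $Z(\bS,\bS'|\zeta)$ for the
same integral over two lists together. An endpoint written as a dot is also integrated, over
$B(x,5L)$.

\begin{lemma}\label{lem-factor}
Let $\bS$ be a list along $\theta$. Let $\mathbf e'$ consist of at most $n$ strands in each ball
$B(z'_{j'},8L)$, and let $\bS'$ be a list along $\theta'$. For the environments $\zeta$ just
described,
\[
 e^{-d}\le\frac{Z(\bS|\zeta\cup\mathbf e')}{Z(\bS|\zeta)}\le1,\qquad
 e^{-d}\le\frac{Z(\bS,\bS'|\zeta)}{Z(\bS|\zeta)Z(\bS'|\zeta)}\le1 .
\]
If $\mathbf e'$ consists of at most $n$ strands in a single ball of either chain, or if $\bS'$ is a
single pair, then $d$ may be replaced by $o(1)$.
\end{lemma}

\begin{proof}
The upper bounds hold because the interaction is positive. For the first lower bound we apply
Jensen's inequality to the Gibbs measure defining $Z(\bS|\zeta)$, and estimate the mean interaction
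with $\mathbf e'$. A pair of balls with $|z_j-z'_{j'}|>20L$ contributes at most
$C\kappa n^2/|z_j-z'_{j'}|$. For each of the other $J$ pairs we condition on all integrated paths
except the $j$-th, and on the free endpoint if there is one. Lemma~\ref{lem-window} then bounds the
contribution by $C_\e\kappa n^2/r\le C_\e\hbar^{1/2}$. By \eqref{eq-sum} the total is at most $d$. For
a single ball the total is at most $C_\e\kappa n^2(r^{-1}+L^{-1}\log m)=o(1)$. The second lower bound
follows by integrating the first over $\mathbf e'$.
\end{proof}

\subsection{Opening a path}
Define the sets
\[
 A_0=Q(x),\qquad A_j=B(z_j,2L)\quad(j\ge1),\qquad E_j=B(z_j,5L)\quad(j<m),\qquad E_m=Q(y).
\]
For any family $\omega$ of strands, let $N_j(\omega)$ be the number of its straight windows that run
from $A_j$ to $E_j$. Put $K_0=K(x)$, $K_m=K(y)$, $K_j=K$ for $0<j<m$, and
$\widehat N_j=\max(N_j,K_j)$. A good configuration has $N_j\ge K_j$ for all $j$. Moreover
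\begin{equation}\label{eq-nK}
 \frac nK\le C\hbar^{1/2},\qquad\sum_{j=0}^m\frac n{K_j}\le\frac{Cn\kappa}{L^4}+o(1)\le C\e+o(1).
\end{equation}
Suppose that we remove or replace one window in each ball $B(z_j,8L)$, along one or two chains. This
changes each $N_j$ by at most $Cn$. By \eqref{eq-nK}, it changes $\prod_j\widehat N_j$ by a factor of
at most $e^{C\e+o(1)}$.

We now define a sub-probability measure $\nu_\theta$ on open configurations. Sample $\xi$ from
$\PP_N$, and discard it unless it is good for $\theta$. For $j=0,\dots,m$ choose, independently and
uniformly, a straight window $I_j$ from $A_j$ to $E_j$. Discard the outcome unless these windows are
disjoint. Let $a_j$ and $b_j$ be the start and the end of $I_j$, and let $\zeta$ be the family of the
other strands. Define the removed list and the shifted list by
\begin{equation}\label{eq-lists}
 \bR=\big((a_j,b_j)\big)_{j=0}^m,\qquad\bS=(S_0,\bS_*),\qquad
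 S_0=(a_0,\cdot),\qquad\bS_*=\big((a_j,b_{j-1})\big)_{j=1}^m .
\end{equation}
Replace the paths of $I_0,\dots,I_m$ by paths drawn from the Gibbs measure defining $Z(\bS|\zeta)$.
The result is an open configuration of $N$ strands, with tail $b_m$, whose open path ends with the
window $I_0$. Its law is $\nu_\theta$.

Two chosen windows $I_i$ and $I_j$ can meet only if $|i-j|\le C$, and then they do so with
probability at most $2n/K_j$. By \eqref{eq-nK}, the total mass of $\nu_\theta$ satisfies
\begin{equation}\label{eq-mass}
 |\nu_\theta|\ge(1-C\e-o(1))\,\PP_N(\xi\text{ is good for }\theta).
\end{equation}

Let $\mathcal O$ be the set of open configurations whose tail is in $Q(y)$ and whose open path ends
with a straight window $I_0$ from $Q(x)$ to $E_0$. This set does not depend on $\theta$. Let
$\mathcal O_\theta\subset\mathcal O$ be the set of possible outcomes of the construction. For
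$\omega\in\mathcal O$, a \emph{selection} is a tuple $\bI=(I_1,\dots,I_m)$ of windows, disjoint from
one another and from $I_0$, such that $I_j$ is straight and runs from a point $a_j\in A_j$ to a point
$b_{j-1}\in E_{j-1}$. We let $a_0$ be the start of $I_0$, $b_m$ the tail, and $\zeta$ the strands
outside $I_0,\dots,I_m$. With the lists \eqref{eq-lists}, the weight of the selection is
\[
 \varpi(\bI)=\frac{Z(\bR|\zeta)}{Z(\bS|\zeta)} .
\]

\begin{lemma}\label{lem-density}
The measure $\nu_\theta$ has a density $q_\theta$ with respect to $\QQ$, and
\[
 q_\theta(\omega)\le e^{C\e+o(1)}\,\one_{\mathcal O_\theta}(\omega)
 \prod_{j=0}^m\widehat N_j(\omega)^{-1}\sum_{\bI}\varpi(\bI).
\]
\end{lemma}

\begin{proof}
Fix disjoint $n$-tuples of labels, and restrict $\PP_N$ or $\QQ$ to the event that they are straight
windows. By the semigroup property the restricted measure is an iterated integral. One first
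integrates over the \emph{skeleton}, which consists of a permutation compatible with the tuples, the
starting points of the tuples, and the strands $\zeta$ outside them, with weight
$(N!Z_N)^{-1}e^{-\cU(\zeta)}$. One then integrates over the paths $\mathbf e$ of the windows, and over
the head if it ends one of them, with weight $e^{-\cU(\mathbf e|\zeta)}\prod\widetilde W$. Permuting
the successors of the final labels of the tuples is a bijection of skeletons, and it preserves their
weight.

Our construction applies such a permutation, and then draws the new paths with weight
$Z(\bS|\zeta)^{-1}e^{-\cU(\mathbf e|\zeta)}\prod\widetilde W$. Hence
\[
 q_\theta(\omega)=\one_{\mathcal O}(\omega)\sum_{\bI}\frac1{Z(\bS|\zeta)}
 \int\frac{\one\{\zeta\cup\mathbf e\text{ is good for }\theta\}}{\prod_jN_j(\zeta\cup\mathbf e)}\,
 e^{-\cU(\mathbf e|\zeta)}\prod_{(a,b)\in\bR}\widetilde W_{a,b}(de).
\]
On good configurations $N_j=\widehat N_j$. The comparison that follows \eqref{eq-nK} completes the
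proof.
\end{proof}

\subsection{The second moment}
We first show that little is lost by requiring two selections to be disjoint.

\begin{lemma}\label{lem-overlap}
Let $\omega\in\mathcal O_\theta$, and let $\bI'$ be a selection for the chain $\theta'$. Then
\[
 \sum_{\bI}\varpi(\bI)\le e^{d}\sum_{\bI\text{ disjoint from }\bI'}\varpi(\bI).
\]
\end{lemma}

\begin{proof}
Let two selections differ only in their $j$-th window. We claim that their weights differ by a factor
of at most $C_\e$. Let $\zeta^\circ$ be the common part of their environments. Each environment
consists of $\zeta^\circ$ and at most $n$ strands in $B(z_j,8L)$. By Lemma~\ref{lem-factor} we may
replace both by $\zeta^\circ$, at the cost of a factor $e^{o(1)}$. The two removed lists differ in at
most two pairs, and the two shifted lists in at most one. We change these pairs one at a time,
holding all the other paths fixed. By \eqref{eq-window}, each change costs a factor of at most
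$C_\e e^{CL^2/r^2}\le C_\e$. This proves the claim.

The window $I_j$ can meet $\bI'$ only if $z_j$ is within $20L$ of the other chain. There are at most
$J$ such indices. Fix one of them, and fix all the windows of $\bI$ except $I_j$. At most $Cn$ choices
of $I_j$ meet $\bI'$. On the other hand, $\omega$ comes from a good configuration, so at least
$2K-Cn$ of its tame windows start in $A_j$. All of them end in $E_{j-1}$. At least $K$ of them are
disjoint from $\bI'$, from $I_0$ and from the fixed windows. Hence the requirement that $I_j$ avoid
$\bI'$ reduces the sum by a factor of at most $1+C_\e n/K$. We impose this requirement for each
relevant index in turn, and use \eqref{eq-nK}.
\end{proof}

Applying the inverse construction along both chains closes the original open path and opens another
one, of opposite orientation. To state the resulting estimate, put
\[
 \Theta_1=\frac\kappa{s^6}\,\QQ(\mathcal O),\qquad
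 \Theta_2=\frac\kappa{s^3}\int G_\tau(x,\mathfrak a)\one_{E_0}(\mathfrak a)\one_{Q(y)}(\mathfrak b)\,d\QQ .
\]

\begin{lemma}\label{lem-second}
For $\theta\ne\theta'$,
\[
 \int q_\theta\,q_{\theta'}\,d\QQ\le e^{4d+C\e+o(1)}\,\frac{\Theta_2}{\kappa K_0K_m}.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem-density} and~\ref{lem-overlap}, up to a factor $e^{d+C\e+o(1)}$ we must bound
\begin{equation}\label{eq-double}
 \int_{\mathcal O_\theta\cap\mathcal O_{\theta'}}\ \sum_{\bI,\bI'\text{ disjoint}}
 \frac{\varpi(\bI)\,\varpi'(\bI')}{\prod_j\widehat N_j(\omega)\widehat N'_j(\omega)}\,\QQ(d\omega).
\end{equation}
Fix the label tuples $I_0,I_1,\dots,I_m,I'_1,\dots,I'_m$. From now on $\zeta$ denotes the strands
outside all of them. We bound $\widehat N_j(\omega)$ and $\widehat N_j'(\omega)$ from below by
$\widehat N_j(\zeta)$ and $\widehat N_j'(\zeta)$. Of the condition
$\omega\in\mathcal O_\theta\cap\mathcal O_{\theta'}$ we keep only the constraints on the windows and
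the resulting bounds on the roughness of $\zeta$. Note that $a_0'=a_0$ and $b'_m=b_m$. Write
$\bS'=(S_0,\bS'_*)$ and $\bR'=((a_0,b_0'),\bR'_*)$.

By Lemma~\ref{lem-factor},
\[
 \varpi(\bI)\,\varpi'(\bI')\le e^{2d}\,\frac{Z(\bR|\zeta)Z(\bR'|\zeta)}{Z(\bS|\zeta)Z(\bS'|\zeta)},
\]
and the right-hand side depends only on the skeleton. Integrating over the paths of the windows
produces the factor
\[
 Z(\bS,\bS'_*|\zeta)\le Z(\bS|\zeta)Z(\bS'_*|\zeta)\le
 e^{o(1)}\,\frac{Z(\bS|\zeta)Z(\bS'|\zeta)}{Z(S_0|\zeta)} .
\]
Since $Z(\bR'|\zeta)\le Z(a_0,b_0'|\zeta)Z(\bR_*'|\zeta)$, the integrand for the skeleton, apart from
the counting factors, is at most
\begin{equation}\label{eq-skeleton}
 e^{2d+o(1)}\,Z(\bR|\zeta)\,Z(\bR'_*|\zeta)\,\frac{Z(a_0,b_0'|\zeta)}{Z(S_0|\zeta)} .
\end{equation}

We now treat the two ends of the chain, where the roughness is at most $2\e$. If $|a-b|\le CL$,
moving $a$ or $b$ inside a cube of side $s$ changes $G_\tau(a,b)$ by a factor of at most
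$e^{CLs/r^2}\le e^{C\e}$. Also $\int_{E_0}G_\tau(a_0,b)\,db\ge1-\e$. At $x$, the factor
$\alpha_*e^{-\lambda}$ in \eqref{eq-window} cancels from the quotient, and we obtain
\[
 \frac{Z(a_0,b_0'|\zeta)}{Z(S_0|\zeta)}\le e^{C\e}\,G_\tau(x,b_0').
\]
At $y$, let $\bR'_*[b]$ be the list $\bR'_*$ with its last endpoint $b_m$ replaced by $b\in Q(y)$.
Applying \eqref{eq-window} to the last path, with the other paths fixed, gives
$Z(\bR'_*|\zeta)\le e^{C\e}Z(\bR'_*[b]|\zeta)$. We average over $b$ and use Lemma~\ref{lem-factor}
once more. Thus \eqref{eq-skeleton} is at most
\[
 e^{3d+C\e+o(1)}\,G_\tau(x,b_0')\,\frac1{s^3}\int_{Q(y)}Z\big(\bR,\bR'_*[b]\,\big|\,\zeta\big)\,db .
\]

The last integral, combined with the weight of the skeleton, is again an integral against $\QQ$.
Indeed, it describes an open configuration $\widehat\omega$ of the same $N$ labels, with the following
structure. The window $I_j$ runs from $a_j$ to $b_j$ for $0\le j\le m$. The window $I'_j$ runs from
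$a'_j$ to $b'_j$ for $0<j<m$. The window $I'_m$ ends at the head $b\in Q(y)$, and the tail is
$b_0'\in E_0$. As in Lemma~\ref{lem-density}, the change of successors is a bijection of skeletons
that preserves their weight.

It remains to sum over the label tuples, given $\widehat\omega$. The tuple $I'_m$ is determined,
because it is the last window of the open path. The others can be chosen in at most
\[
 \prod_{j=0}^mN_j(\widehat\omega)\prod_{j=1}^{m-1}N'_j(\widehat\omega)
\]
ways. For each choice, the comparison that follows \eqref{eq-nK} gives
\[
 \prod_{j=0}^m\widehat N_j(\zeta)\widehat N_j'(\zeta)\ge e^{-C\e-o(1)}\,K_0K_m
 \prod_{j=0}^m\widehat N_j(\widehat\omega)\prod_{j=1}^{m-1}\widehat N'_j(\widehat\omega).
\]
Hence \eqref{eq-double} is at most $e^{3d+C\e+o(1)}\Theta_2/(\kappa K_0K_m)$.
\end{proof}

\subsection{Proof of coherence}
\begin{proof}[Proof of Proposition~\ref{prop-coherence}]
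Let $q=\int_0^1q_\theta\,d\theta$ and $\bar\nu=\int_0^1|\nu_\theta|\,d\theta$. The function $q$
vanishes outside $\mathcal O$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem-second} and
\eqref{eq-average},
\[
 \bar\nu^2\le\QQ(\mathcal O)\int q^2\,d\QQ\le(1+C\e+o(1))\,\frac{\Theta_1\Theta_2}{\rho_c(x)\rho_c(y)} .
\]
Hence
\[
 \tfrac12(\Theta_1+\Theta_2)\ge(1-C\e-o(1))\,\bar\nu\,\sqrt{\rho_c(x)\rho_c(y)} .
\]
We multiply by $\phi(x)\phi(x+v)$ and integrate over $x$, using \eqref{eq-good} and \eqref{eq-mass}.
We then integrate over $v$, using Fatou's lemma. This gives
\begin{equation}\label{eq-final}
 \liminf_{N\to\infty}\iint\phi(x)\phi(y)\,\frac{\Theta_1+\Theta_2}2\,dxdy\ge
 \Big(\int\phi\sqrt{\rho_c}\Big)^2-C\e,
\end{equation}
where $C$ may depend on $\phi$.

Let $\phi^+(z)=\sup_{B(z,5L)}\phi$. A given open configuration belongs to $\mathcal O$ only if $y$
lies in the cube $Q(\mathfrak a)$, and $x$ lies both in one specific cube of side $s$ and in
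$B(\mathfrak b,5L)$. By \eqref{eq-gamma},
\[
 \iint\phi(x)\phi(y)\,\Theta_1\,dxdy\le\kappa\langle\phi^+,\gamma_N\phi^+\rangle .
\]
The same bound holds for $\Theta_2$, because $\int G_\tau(x,\mathfrak a)\,dx=1$. Since
$\phi^+\to\phi$ in $L^2$ and $\|\kappa\gamma_N\|\le M$, the left-hand side of \eqref{eq-final} is at
most $\liminf\kappa\langle\phi,\gamma_N\phi\rangle$. We conclude by letting $\e\downarrow0$.
\end{proof}

\section{Separated components and the macroscopic spectrum}

We show that an open path is very unlikely to cross a region where $u>0$. We then combine the
results of the previous sections.

\subsection{Absence of tunneling}
\begin{prop}\label{prop-tunnel}
Let $T<T_\sharp(M)$, and let $\cC$ be the union of two disjoint nonempty compact sets $\cC_1$ and
$\cC_2$. Then $\langle\one_{\cC_1},\gamma_N\one_{\cC_2}\rangle\le e^{-c/\hbar}$.
\end{prop}

\begin{proof}
Let $5d_0=\dist(\cC_1,\cC_2)$ and $\mathcal S=\{d_0\le\dist(\cdot,\cC_1)\le4d_0\}$. On this compact
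set $u\ge4u_*$ for some $u_*>0$. By \eqref{eq-gamma} we must bound the $\QQ$-measure of the
configurations with tail in $\cC_1$ and head in $\cC_2$.

By \eqref{eq-onsager}, \eqref{eq-ideal} and \eqref{eq-apriori}, the measure $\QQ$ is dominated by
$\exp(C\hbar^{-3/2}-\cW/(8\pi\kappa))$ times the following product measure. The open path is a
Brownian path of $l\le N$ strands, weighted by $e^{-\int u}$ and summed over $l$, with its tail
distributed by Lebesgue measure. The loops are distributed by $\PP^0$. Hence each of the following
events, intersected with $\{\mathfrak a\in\cC_1\}$, has $\QQ$-measure at most $e^{-c\hbar^{-2}}$:
\begin{enumerate}[\rm(i)]
\item $\cW>\hbar$;
\item some strand of the open path has diameter greater than $d_0/2$;
\item more than $\hbar^{-2}$ consecutive strands of the open path lie in $\mathcal S$.
\end{enumerate}

Outside these events, an open path from $\cC_1$ to $\cC_2$ contains a piece $e$ of $l\le\hbar^{-2}$
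consecutive strands that lies in $\mathcal S$ and whose endpoints are at least $d_0$ apart. It
contains neither the first nor the last strand. Let $\zeta$ be the family of the other strands, and
let $\chi_\varrho$ be a smooth radial probability density at a small fixed scale $\varrho$. By
Newton's theorem and Sobolev's inequality, the potential generated by $\zeta$ at time $t$ is
everywhere at least
\[
 (V_0+w_t)*\chi_\varrho-C\kappa l/\varrho\ge V_0-C\varrho^2-C_\varrho\big(\|\nabla w_t\|_2+\hbar\big).
\]
Since $\cW\le\hbar$, a small choice of $\varrho$ gives $\cU(e|\zeta)\ge l\beta(\mu+2u_*)$.

The bridge measure of $e$ has mass at most $C\hbar^{-3}\exp(-d_0^2/(2\beta\hbar^2l))$. The family
$\zeta$ has $N-l$ strands and contains two open paths, whose four ends lie in a fixed ball $B$. The
total weight of such families is at most $Z_{N-l}/Z_N$ times the integral over $B^4$ of the
two-particle density matrix of the $(N-l)$-particle Gibbs state. That integral is at most $N^2|B|^2$.
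By \eqref{eq-ratio}, the remaining configurations therefore have measure at most
\[
 N^C\sum_{l\le\hbar^{-2}}\exp\Big(-l\beta u_*-\frac{d_0^2}{2\beta\hbar^2l}\Big)\le e^{-c/\hbar}.
 \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm-main}]
Pass to a subsequence along which $\kappa\gamma_N$ converges in the weak operator topology. The limit
$\gamma_\infty$ is nonnegative and of trace class. By the spectral theorem its kernel is
$\langle\Psi(y),\Psi(x)\rangle_{\ell^2}$ for some $\Psi\in L^2(\R^3;\ell^2)$.

\emph{Step 1: an upper bound.} For a bounded continuous symbol $a$, let
\[
 {\rm Op}(a)=\kappa^{-1}\iint a(x,p)\,|\varphi_{x,p}\rangle\langle\varphi_{x,p}|\,dxdp .
\]
By Theorem~\ref{thm-sc}, $\kappa\Tr{\rm Op}(a)\gamma_N\to\int a\,dF_0$. Take
$a(x,p)=\phi(x)\chi(p)$, with $\phi\ge0$, $\chi\in C_c(\R^3;[0,1])$ and $\chi(0)=1$. Then
${\rm Op}(a)\ge0$, and ${\rm Op}(a)$ converges strongly to multiplication by $\phi$. Hence
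${\rm Op}(a)^{1/2}\kappa\gamma_N{\rm Op}(a)^{1/2}$ converges weakly to
$\phi^{1/2}\gamma_\infty\phi^{1/2}$, and Fatou's lemma gives $\int\phi|\Psi|^2\le\int a\,dF_0$.
Shrinking the support of $\chi$, we obtain $|\Psi|^2\le\rho_c$ a.e.

\emph{Step 2: the form of the limit.} For $\phi$ as in Proposition~\ref{prop-coherence},
\[
 \int\phi\sqrt{\rho_c}\le\Big|\int\phi\,\Psi\Big|\le\int\phi\,|\Psi|\le\int\phi\sqrt{\rho_c}.
\]
Equality holds throughout, so $\Psi/\sqrt{\rho_c}$ is a.e.\ equal to a constant unit vector on
$\{\phi>0\}$. It is thus locally constant in $\Omega$, and $\Psi=\sum_\alpha\psi_\alpha\mathbf v_\alpha$
with unit vectors $\mathbf v_\alpha\in\ell^2$. This gives the asserted form and property (i), with
$c_{\alpha\alpha'}=\langle\mathbf v_{\alpha'},\mathbf v_\alpha\rangle$. These numbers are nonnegative
because the kernel of $\gamma_N$ is. Two different components of the compact set $\cC$ can be
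separated by a partition of $\cC$ into two compact sets, so (ii) follows from
Proposition~\ref{prop-tunnel}. In particular $\Tr\gamma_\infty=\int\rho_c$. In the normal phase this
already follows from Step~1.

\emph{Step 3: convergence in norm.} Since $\gamma_\infty$ is compact and $\gamma_N\ge0$, it suffices
to show that $\lambda_N:=\langle g_N,\kappa\gamma_Ng_N\rangle\to0$ whenever $g_N\rightharpoonup0$ and
$\|g_N\|\le1$. We may assume that $\lambda_N>0$. Put $\xi_N=\lambda_N^{-1/2}\kappa\gamma_Ng_N$. Then
\[
 |\xi_N\rangle\langle\xi_N|\le\kappa\gamma_N,\qquad\langle g_N,\xi_N\rangle=\lambda_N^{1/2}.
\]
The operator $\gamma'=\gamma_N-\kappa^{-1}|\xi_N\rangle\langle\xi_N|$ is nonnegative. By interlacing of
eigenvalues, $\Tr h(\gamma')\ge\Tr h(\gamma_N)-h(N)$. Applying \eqref{eq-ideal} to $\gamma'$ and using
\eqref{eq-onebody}, we get
\[
 \langle\xi_N,\hh\xi_N\rangle\le C\hbar+\kappa Th(N)\longrightarrow0 .
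\]
Let $\chi$ be as in Step 1. The operator $B_N={\rm Op}(\chi)^{1/2}$ is a Fourier multiplier with
values in $[0,1]$. It tends strongly to the identity, and $\|(1-B_N)\xi_N\|\to0$ because
$\|\hbar\nabla\xi_N\|\to0$. With $A_N=B_N\kappa\gamma_NB_N$ it follows that
$\lambda_N\le\langle g_N,A_Ng_N\rangle+o(1)$. Now $A_N\to\gamma_\infty$ weakly, and
$\Tr A_N\to\Tr\gamma_\infty+\iint\chi f_0$. For every finite-rank projection $\Pi$ we have
$\Pi g_N\to0$, and therefore
\[
 \limsup\lambda_N\le\lim\Tr(1-\Pi)A_N=\Tr(1-\Pi)\gamma_\infty+\iint\chi f_0\,dxdp .
\]
Letting $\Pi\uparrow1$ and shrinking the support of $\chi$ gives $\lambda_N\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
If $T\ge T_\sharp(M)$, then $\Omega=\varnothing$ and the only limit point is zero. Otherwise every
limit point satisfies $\langle\psi_\alpha,\gamma_\infty\psi_\alpha\rangle=M_\alpha^2$, so its norm is
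at least $M_\alpha$. This proves (a). In cases (b) and (c), properties (i) and (ii) determine the limit
point uniquely, and convergence in norm implies convergence of the eigenvalues.
\end{proof}

\appendix
\section{Examples of simple and fragmented condensates}

The traps $\Phi(x)=\frac{\omega^2}2|x|^2$ and $\Phi(x)=|x|^4$ satisfy \eqref{eq-trap}. By
\cite[Theorem 1.9(c), Lemmas A.1 and A.2]{BS}, for $T<T_\sharp(M)$ the set $\Omega$ is an open ball in
the first case and an open spherical shell in the second. Corollary~\ref{cor-main}(b) therefore
applies. For the harmonic trap, with the contact radius $R_*$ of \cite[Lemma A.1]{BS}, the condensate
wave function is constant on the ball of radius $R_*$, and
\[
 \lim_{N\to\infty}\frac{\|\gamma_N\|}N=\frac{R_*^3}M\Big(\omega^2-\frac{4\pi}3R_T(0)\Big).
\]

\begin{lemma}
Let $T>0$ and $M_1,\dots,M_k>0$. There are a trap satisfying our assumptions and a mass $M$ for which
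the nonzero limiting eigenvalues of $\kappa\gamma_N$ are exactly $M_1,\dots,M_k$. For $k=2$ the trap
can be chosen radial and strictly increasing in $|x|$.
\end{lemma}

\begin{proof}
Take disjoint closed balls $B_1,\dots,B_k$. Choose a smooth $u\ge0$ that vanishes exactly on their
union and equals a positive multiple of $|x|^2$ for large $|x|$. Choose a smooth $\rho_c\ge0$ that is
positive exactly in the interiors of the balls, with $\int_{B_\alpha}\rho_c=M_\alpha$. Define
\[
 \rho_0=R_T(u)+\rho_c,\qquad M=\int\rho_0,\qquad\Phi=u-|x|^{-1}*\rho_0 .
\]
As in Lemma~\ref{lem-reg}, $\rho_0$ is Lipschitz, so $\Phi$ satisfies our assumptions. Let $F_0$ be
the measure built from $u$ and $\rho_c$ as in Proposition~\ref{prop-BS}. For every admissible $F$ of
mass $M$,
\[
 \mathcal F_T(F)=\iint\Big(\frac{|p|^2}2+u\Big)dF-T\iint h(F^a)
 +\frac12\cD(\rho_F-\rho_0)-\frac12\cD(\rho_0)\ge-\cP-\frac12\cD(\rho_0),
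\]
with equality for $F=F_0$. So $F_0$ is the minimizer, with $\mu=0$ and $\cC=\bigcup_\alpha B_\alpha$,
and $\Omega$ is the union of the interiors. Corollary~\ref{cor-main}(c) gives the first claim.

For the second, replace the balls by $\{|x|\le1\}$ and $\{2\le|x|\le3\}$. Take $\rho_c$ radial, and
$u=tu_1$ with $u_1$ radial and nondecreasing for $|x|\ge3$. In the radial variable $r=|x|$,
\[
 \Phi'(r)=tu_1'(r)+r^{-2}\int_{|y|\le r}\rho_0\,dy .
\]
The first term can be negative only for $1<r<2$, where the second is at least $\frac\pi3R_T(0)$.
Hence $\Phi'(r)>0$ for all $r>0$ when $t$ is small.
\end{proof}

\end{document}
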